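\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The thermoelastic plate with a free edge]
{A short proof of semigroup generation for the thermoelastic plate with free boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denk and Shibata proved that the thermoelastic plate operator with free boundary conditions on a uniform $C^4$-domain is $\mathcal R$-sectorial in $L^p$ after a shift. Hence it generates an analytic semigroup and has maximal $L^q$-$L^p$-regularity. We give a short, self-contained proof, based on an energy identity on the half-line, Mikhlin's theorem and a partition of unity. It applies to every value of Poisson's ratio for which the theorem is true.
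\end{abstract}

\maketitle

\section{Introduction}

This note concerns the $L^p$-theory of the system
\begin{equation}\label{plate}
\begin{aligned}
 u_{tt}+\Delta^2u+\Delta\theta&=f_1\quad\text{in }(0,\infty)\times\Omega,\\
 \theta_t-\Delta\theta-\Delta u_t&=f_2\quad\text{in }(0,\infty)\times\Omega
\end{aligned}
\end{equation}
for the deflection $u$ and the temperature $\theta$ of a thin plate occupying a domain $\Omega\subset\R^N$, $N\ge2$ (see \cite{Lag}). The edge $\Gamma=\partial\Omega$ is free and thermally insulated. This means that $B(u,\theta)=0$ on $\Gamma$, where $B=(B_1,B_2,B_3)$ is given by
\begin{equation}\label{bc}
\begin{aligned}
 B_1(u,\theta)&:=\Delta u-(1-\beta)\Delta'u+\theta,\\
 B_2(u,\theta)&:=\partial_\nu\big(\Delta u+(1-\beta)\Delta'u\big),\\
 B_3(u,\theta)&:=\partial_\nu\theta .
\end{aligned}
\end{equation}
Here $\nu$ is the outer unit normal, $\Delta'$ is the Laplace--Beltrami operator of $\Gamma$, and $\beta$ is Poisson's ratio. We assume
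\[ -3<\beta<1. \]
The range of $\beta$ is left implicit in \cite{DS18}. The above interval contains the physical values, and the theorem discussed here is false for every other real $\beta$ (Remark~\ref{sharp}).

In the unknown $U=(u,u_t,\theta)$, system \eqref{plate} reads $U_t-A(D)U=(0,f_1,f_2)$ with
\[ A(D):=\begin{pmatrix}0&1&0\\-\Delta^2&0&-\Delta\\0&\Delta&\Delta\end{pmatrix}. \]
For $1<p<\infty$ put $\E_p^{(j)}:=H_p^{2+j}(\Omega)\times H_p^j(\Omega)\times H_p^j(\Omega)$. Let $A=A_{p,\Omega}$ be the realization of $A(D)$ in $\E_p^{(0)}$ with domain
\[ D(A):=\{(u,v,\theta)\in\E_p^{(2)}: B(u,\theta)=0\text{ on }\Gamma\}. \]
The main theorem of Denk and Shibata \cite[Theorem~3.2]{DS18} states that a shift of $A$ is $\mathcal R$-sectorial with an angle greater than $\frac\pi2$ whenever $\Omega$ is a uniform $C^4$-domain. We prove it anew as Theorem~\ref{main}.

\medskip

For $p=N=2$, analyticity of the semigroup under free boundary conditions goes back to \cite{LT}. Earlier $L^p$-results concern the whole space \cite{DR}, clamped plates \cite{NS} and hinged plates \cite{LW}. The proof in \cite{DS18} has two parts. One is an analysis of the $3\times3$ resolvent matrix in $\R^N$. The other, which carries most of the difficulty, is the existence of $\mathcal R$-bounded solution operators for inhomogeneous boundary data, quoted from the long paper \cite{DS17}. More recently, the Lopatinskii--Shapiro condition for the plane problem was checked by an energy argument in \cite[Lemma~3.2]{BDGH}, building on \cite[Lemma~4.1]{BDHKN}. There it is combined with general parameter-elliptic theory to obtain $L^2$-results on bounded domains. For the obstruction to sectoriality that arises with clamped edges, see \cite{DSch} and \cite{DRo}.

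We use no result from these papers, and no general theorem on boundary value problems. Three observations keep the proof short.
\begin{enumerate}
\item The first component of the data can be removed by one application of $(\lambda-\Delta)^{-1}$. What remains is a $2\times2$ system for $(u,\theta)$ in the usual parameter-dependent norms.
\item If $\lambda$ is allowed to be a diagonal matrix, $\mathcal R$-boundedness becomes an ordinary norm estimate. This is the square function description of $\mathcal R$-bounds (see \cite{KW}). We use it from the start, so no calculus of $\mathcal R$-bounded families is needed.
\item On the half-line only uniqueness has to be checked, and the energy argument of \cite{BDGH} does this. Completing a square extends it to $-3<\beta<1$, the interval familiar from Agmon's work on the static plate. Compactness and scaling then give all symbol estimates, without characteristic roots or a Lopatinskii determinant.
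\end{enumerate}
The remaining techniques are classical, and we carry them out in full. The half-space argument follows the pattern of \cite{AV} and \cite{DHP} and uses Volevich's trick \cite{Vol}. The localization is of the type used in \cite{AHS}. Apart from basic facts on Sobolev spaces and semigroups, we quote only the inequalities of Khintchine and Hilbert, Mikhlin's theorem, Stein's extension theorem, and Weis' theorem on maximal regularity.

\section{The whole space and the half-space case}

A family $\mathcal T$ of operators on a Banach space is $\mathcal R$-bounded if there is $C$ such that
\[ \sum_{\varepsilon\in\{\pm1\}^n}\Big\|\sum_{k=1}^n\varepsilon_kT_kF_k\Big\|^p\le C\sum_{\varepsilon\in\{\pm1\}^n}\Big\|\sum_{k=1}^n\varepsilon_kF_k\Big\|^p \]
for all $n$, all $T_k\in\mathcal T$ and all vectors $F_k$. Give $\C^n$ the Euclidean norm. Khintchine's inequality, applied pointwise to each derivative, yields
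\begin{equation}\label{khin}
 2^{-n}\sum_{\varepsilon\in\{\pm1\}^n}\Big\|\sum_{k=1}^n\varepsilon_kf_k\Big\|_{H_p^m(G)}^p\simeq\|(f_1,\dots,f_n)\|_{H_p^m(G;\C^n)}^p
\end{equation}
for open $G\subset\R^N$, with constants independent of $n$. So a family of operators on $\E_p^{(0)}$ is $\mathcal R$-bounded if and only if the operators $\diag(T_1,\dots,T_n)$ are uniformly bounded on the $\C^n$-valued version of $\E_p^{(0)}$.

Accordingly, \emph{elements of our function spaces take values in $\C^n$, and constants never depend on $n$ or $\lambda$}. We call $\lambda=\diag(\lambda_1,\dots,\lambda_n)$ \emph{admissible} if $\Re\lambda_k\ge0$ and $|\lambda_k|\ge1$ for all $k$. Differential operators act on each coordinate separately. A function of a scalar $\lambda$, such as $\mu:=|\lambda|^{1/2}$, is evaluated at a diagonal matrix entry by entry. The norm of a diagonal matrix is the largest modulus of its entries, so Mikhlin's theorem for Hilbert space valued functions \cite[Theorem~6.1.6]{BL} takes the following form.

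\begin{lemma}\label{mikhlin}
Let $\ell\in\{N-1,N\}$. Suppose that $|\partial_\xi^\alpha m(\xi,\lambda)|\le C_1|\xi|^{-|\alpha|}$ for $|\alpha|\le N$, $\xi\in\R^\ell\setminus\{0\}$ and all admissible scalars $\lambda$. Then for every admissible matrix $\lambda$, the Fourier multiplier $m(D,\lambda)$ has norm at most $C(N,p)\,C_1$ in $L^p(\R^\ell;\C^n)$.
\end{lemma}

Suppose that $m$ and its $\xi$-derivatives are continuous on $\{(\xi,\lambda)\ne0:\Re\lambda\ge0\}$, and that $m$ is \emph{homogeneous of degree $s$}, i.e., $m(t\xi,t^2\lambda)=t^sm(\xi,\lambda)$ for $t>0$. Then $|\partial_\xi^\alpha m|\le C_\alpha(|\xi|^2+|\lambda|)^{(s-|\alpha|)/2}$ by compactness, so Lemma~\ref{mikhlin} applies if $s\le0$.

For $W=(W_1,W_2)=(u,\theta)$ we set
\[ PW:=(\lambda^2u+\Delta^2u+\Delta\theta,\ \lambda\theta-\Delta\theta-\lambda\Delta u),\qquad \LL W:=(PW,BW). \]
We equip $H_p^m(G)$ with the norm
\[ \|f\|_{m,\lambda}:=\Big(\sum_{a+|\alpha|\le m}\|\mu^a\partial^\alpha f\|_{L^p(G)}^p\Big)^{1/p}, \]
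and we put $(m_1,m_2):=(4,2)$ and $(d_1,d_2,d_3):=(2,1,1)$. With these norms, let
\[ X(G):=H_p^{m_1}\times H_p^{m_2},\qquad Y(G):=\big(L^p\times L^p\times H_p^{d_1}\times H_p^{d_2}\times H_p^{d_3}\big)\big/Y_0 , \]
where all spaces are taken over $G$. Here $Y_0$ is the closed subspace of all $(0,0,g_1,g_2,g_3)$ such that each $g_j$ has trace zero on $\partial G$. Thus boundary data are functions in $G$ of which only the trace matters, and $Y(\R^N)=L^p\times L^p$.

In $\R^N_+=\{(x',y):y>0\}$ we have $\partial_\nu=-\partial_y$ and $\Delta'=\partial_1^2+\dots+\partial_{N-1}^2$. In the next three lemmas, $\lambda$ is a scalar with $\Re\lambda\ge0$.

\begin{lemma}\label{symbol}
The symbol $P(\xi,\lambda)$ is invertible for $(\xi,\lambda)\ne0$, and the $i$-th row of its inverse is homogeneous of degree $-m_i$.
\end{lemma}

\begin{proof}
With $s=|\xi|^2$ we have
\[ P(\xi,\lambda)=\begin{pmatrix}\lambda^2+s^2&-s\\ \lambda s&\lambda+s\end{pmatrix},\qquad \det P=(\lambda^2+s^2)(\lambda+s)+\lambda s^2 . \]
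If $\lambda s=0$, then $\det P=\lambda^3+s^3\ne0$. Otherwise
\[ \frac{\det P}{\lambda(\lambda+s)}=\lambda+\frac{s^2}{\lambda}+\frac{s^2}{\lambda+s} \]
has positive real part. The degrees follow from Cramer's rule.
\end{proof}

Let $\xi'\in\R^{N-1}$ with $(\xi',\lambda)\ne0$, and write $\tau:=|\xi'|$ and $\Delta_\tau:=\partial_y^2-\tau^2$. The Fourier transform in $x'$ turns $PW=0$ into
\begin{equation}\label{ode}
 \lambda^2u+\Delta_\tau(\Delta_\tau u+\theta)=0,\qquad \lambda\theta-\Delta_\tau\theta=\lambda\Delta_\tau u .
\end{equation}
Solving for $\theta''$ and then for $u''''$, we obtain a system $Z'=MZ$ for the vector $Z=(u,u',u'',u''',\theta,\theta')$, where $M$ is a polynomial in $(\tau^2,\lambda)$. The boundary operators become $bZ(0)$ with a $3\times6$ matrix $b$ which is a polynomial in $\tau^2$. By Lemma~\ref{symbol}, $M$ has no eigenvalue on the imaginary axis. Hence the solutions in $L^2(0,\infty)$, called \emph{stable}, decay exponentially with all derivatives. The symmetry $y\mapsto-y$ of \eqref{ode} exchanges stable and unstable solutions, so the stable ones form a space of dimension three.

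\begin{lemma}\label{energy}
A stable solution of \eqref{ode} with $bZ(0)=0$ vanishes.
\end{lemma}

\begin{proof}
For $\sigma:=\Delta_\tau u+\theta$, the boundary conditions say that
\[ \sigma=-(1-\beta)\tau^2u,\qquad \sigma'=(1-\beta)\tau^2u',\qquad\theta'=0\qquad\text{at }y=0 . \]
Take the scalar products in $L^2(0,\infty)$ of the two equations \eqref{ode} with $u$ and $\theta$, respectively. Integration by parts gives
\begin{align}
 \lambda^2\|u\|^2+Q+\langle\theta,\Delta_\tau u\rangle&=0,\label{en1}\\
 (\lambda+\tau^2)\|\theta\|^2+\|\theta'\|^2-\lambda\langle\Delta_\tau u,\theta\rangle&=0,\label{en2}
\end{align}
where $Q:=\|\Delta_\tau u\|^2-2(1-\beta)\tau^2\Re\big(u'(0)\overline{u(0)}\big)$. The identity $\|z'-\tau z\|^2=\|z'+\tau z\|^2+2\tau|z(0)|^2$, applied to $z=u'+\tau u$, shows that
\[ Q=\|(\partial_y+\tau)^2u\|^2+2\tau\Big(|u'(0)|^2+\tau^2|u(0)|^2+(1+\beta)\tau\Re\big(u'(0)\overline{u(0)}\big)\Big). \]
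Since $|1+\beta|<2$, we have $Q\ge0$. Moreover, if $\tau>0$ and $Q=0$, then $(\partial_y+\tau)^2u=0$ and $u(0)=u'(0)=0$, so $u=0$.

Add $\bar\lambda$ times \eqref{en1} to \eqref{en2} and take real parts. The coupling terms cancel, and
\[ (\Re\lambda)\big(|\lambda|^2\|u\|^2+Q+\|\theta\|^2\big)+\tau^2\|\theta\|^2+\|\theta'\|^2=0 . \]
Hence $\theta'=0$, and so $\theta=0$. If $\lambda\ne0$, the second equation in \eqref{ode} gives $\Delta_\tau u=0$, and then the first gives $u=0$. If $\lambda=0$, then $\tau>0$, and \eqref{en1} gives $Q=0$.
\end{proof}

From now on, $\rho:=(|\xi'|^2+|\lambda|)^{1/2}$.

\begin{lemma}\label{kernel}
For each $g\in\C^3$, system \eqref{ode} has exactly one stable solution with $bZ(0)=g$. Write it as $(u,\theta)(y)=K(\xi',\lambda,y)g$. There is $c>0$ such that
\begin{equation}\label{Kest}
 |\partial_{\xi'}^\alpha\partial_y^lK_{ij}(\xi',\lambda,y)|\le C_{\alpha,l}\,\rho^{\,d_j-m_i+l-|\alpha|}e^{-c\rho y}\qquad(y\ge0).
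\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection of $M$ for the left half-plane. It has rank three and is smooth in $(\xi',\lambda)$. By Lemma~\ref{energy}, $b$ maps the range of $\Pi$ bijectively onto $\C^3$. The inverse map $S=\Pi(b\Pi)^*[b\Pi(b\Pi)^*]^{-1}$ is smooth as well. The solution is
\[ Z(y)=e^{yM}Sg=\frac1{2\pi\ii}\oint e^{yz}(z-M)^{-1}Sg\,dz, \]
where the contour surrounds the eigenvalues with negative real part. Near the compact set $\{\rho=1,\ \Re\lambda\ge0\}$ we can use one fixed contour in a half-plane $\Re z\le-c<0$. Differentiation under the integral proves \eqref{Kest} for $\rho=1$. The general case follows from the scaling law
\[ K_{ij}(t\xi',t^2\lambda,y)=t^{d_j-m_i}K_{ij}(\xi',\lambda,ty)\qquad(t>0), \]
which holds by uniqueness.
\end{proof}

\begin{theorem}\label{flat}
Let $G=\R^N$ or $G=\R^N_+$, and let $\lambda$ be an admissible matrix. Then $\LL\colon X(G)\to Y(G)$ is an isomorphism, and $\|\LL^{-1}\|\le C(N,p,\beta)$.
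\end{theorem}

\begin{proof}
For $a+|\alpha|\le m_i$, the $i$-th row of $\mu^a\xi^\alpha P(\xi,\lambda)^{-1}$ is homogeneous of degree at most $0$. So the case $G=\R^N$ follows from Lemmas~\ref{mikhlin} and~\ref{symbol}. Let $G=\R^N_+$.

\textbf{(i) Boundary data.} For $g_j\in H_p^{d_j}(\R^N_+)$ define
\[ (\KK g)(\cdot,y):=K(D',\lambda,y)\,g(\cdot,0). \]
This depends only on the trace of $g$. By \eqref{Kest} and Lemma~\ref{mikhlin}, $\KK$ is continuous with values in $L^p(\R^N_+)^2$. We claim that
\begin{equation}\label{poisson}
 \|\KK g\|_X\le C\sum_j\|g_j\|_{d_j,\lambda},\qquad \LL\KK g=(0,g)\quad\text{in }Y.
\end{equation}
By density we may assume that $g\in C_c^\infty(\overline{\R^N_+})$, and then the second assertion holds by the definition of $K$.

Denote the Fourier transform in $x'$ by a hat, and define $h_j$ by
\[ \hat h_j(\xi',z):=\rho^{d_j-1}(\rho-\partial_z)\hat g_j(\xi',z). \]
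Writing $\rho=\frac\mu\rho\,\mu+\sum_{k<N}\frac{\xi_k}\rho\,\xi_k$, we see from Lemma~\ref{mikhlin} that $\|\rho(D')f\|_{L^p}\le C\|f\|_{1,\lambda}$. Together with $\rho(D')^2=\mu^2-\Delta'$, this gives $\|h_j\|_{L^p(\R^N_+)}\le C\|g_j\|_{d_j,\lambda}$. By the fundamental theorem of calculus,
\[ \hat g_j(\xi',0)=\int_0^\infty\rho^{1-d_j}e^{-\rho z}\,\hat h_j(\xi',z)\,dz . \]
Let $a+|\gamma|+l\le m_i$. Then $f:=\mu^a\partial_{x'}^\gamma\partial_y^l(\KK g)_i$ satisfies
\[ \hat f(\xi',y)=\sum_j\int_0^\infty\kappa_j\,\hat h_j(\xi',z)\,dz,\qquad \kappa_j:=\mu^a(\ii\xi')^\gamma\rho^{1-d_j}e^{-\rho z}\,\partial_y^lK_{ij}(\xi',\lambda,y). \]
From \eqref{Kest}, $|\partial_{\xi'}^\alpha e^{-\rho z}|\le C\rho^{-|\alpha|}e^{-\rho z/2}$ and $\rho\ge1$ we get, with some $c'>0$,
\[ |\partial_{\xi'}^\alpha\kappa_j|\le C\rho^{1-|\alpha|}e^{-c'\rho(y+z)}\le\frac{C}{y+z}\,|\xi'|^{-|\alpha|}. \]
Lemma~\ref{mikhlin} therefore yields
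\[ \|f(\cdot,y)\|_{L^p(\R^{N-1})}\le C\sum_j\int_0^\infty\frac{\|h_j(\cdot,z)\|_{L^p(\R^{N-1})}}{y+z}\,dz . \]
By Hilbert's inequality, the kernel $1/(y+z)$ defines a bounded operator in $L^p(0,\infty)$. This proves \eqref{poisson}.

\textbf{(ii) Existence.} Given $(f,g)\in Y$, extend $f$ by zero, solve $PV=f$ in $\R^N$, and restrict $V$ to $\R^N_+$. As $\|B_jV\|_{d_j,\lambda}\le C\|V\|_X$, it follows from \eqref{poisson} that
\[ R(f,g):=V+\KK(g-BV) \]
defines a right inverse $R\colon Y\to X$ of $\LL$ with $\|R\|\le C$.

\textbf{(iii) Uniqueness.} Let $W\in C_c^\infty(\overline{\R^N_+})$. The formula for $R$ does not involve $p$, so $W-R\LL W$ lies in $H_2^4\times H_2^2$, and it is annihilated by $\LL$. For almost every $\xi'$, each of the $n$ coordinates of its Fourier transform in $x'$ is a stable solution of \eqref{ode} with $bZ(0)=0$. Hence $W=R\LL W$ by Lemma~\ref{energy}. By density, $R\LL$ is the identity on $X$.
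\end{proof}

\section{The case of uniform $C^4$-domains}

\begin{definition}\label{domain}
A domain $\Omega$ is a \emph{uniform $C^4$-domain} if there are $r,C_\Omega>0$ with the following property. Each point of $\Gamma$ is the origin of an orthonormal coordinate system in which $\Omega$ coincides with $\{x_N>h(x')\}$ inside the ball $\{|x|<r\}$, for some $h\in C^4(\R^{N-1})$ with $\|h\|_{H^4_\infty}\le C_\Omega$.
\end{definition}

The domains of \cite[Definition~3.1]{DS18} have this property, as one sees by cutting off the local graph functions. Fix such an $\Omega$. Patching together the normals of the graphs, we extend $\nu$ to a vector field in $H^3_\infty(\R^N)$. With $\pi_{ij}:=\delta_{ij}-\nu_i\nu_j$, we have on $\Gamma$
\[ \Delta'u=\sum_{i,j}\pi_{ij}\partial_i\partial_ju-\Big(\sum_{i,j}\pi_{ij}\partial_i\nu_j\Big)\partial_\nu u , \]
and we use this formula to define $\Delta'$ off $\Gamma$. Then $B_j$ is a differential operator in $\R^N$ with coefficients in $H_\infty^{d_j}$, of order at most $m_i-d_j$ in $W_i$.

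In all that follows, $B_j$ may also contain arbitrary terms $c(x)\partial^\alpha W_i$ with $|\alpha|<m_i-d_j$ and $c\in H^{d_j}_\infty(\R^N)$. So it does not matter how $\Delta'$ is extended off $\Gamma$, and the boundary perturbations of \cite[Lemma~3.3]{DS18} are included.

\begin{theorem}\label{second}
There are $\lambda_0\ge1$ and $C>0$ such that, for every admissible matrix $\lambda$ whose diagonal entries have modulus at least $\lambda_0$, the operator $\LL\colon X(\Omega)\to Y(\Omega)$ is an isomorphism with $\|\LL^{-1}\|\le C$.
\end{theorem}

\begin{proof}
Let $0<\delta<\min\{1,r/(2\sqrt N)\}$ and $\lambda_0:=\delta^{-4}$, so that $\mu\ge\delta^{-2}$. The constants below are independent of $\delta$, which is fixed at the end.

Choose a real $\varphi\in C_c^\infty(\{|x|<\sqrt N\})$ with $\sum_{k\in\Z^N}\varphi(x-k)^2=1$. The function $\varphi_k(x):=\varphi(x/\delta-k)$ is supported in the open ball $Q_k$ with center $\delta k$ and radius $\delta\sqrt N$. These balls have bounded overlap, and $|\partial^\gamma\varphi_k|\le C_\gamma\delta^{-|\gamma|}$. We keep only those $k$ for which $Q_k$ meets $\Omega$.

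\textbf{(i) Local operators.} If $Q_k\subset\Omega$, let $\Omega_k:=\R^N$ and $\LL_k:=\LL$. Otherwise pick $x_k\in Q_k\cap\Gamma$, use the coordinates of Definition~\ref{domain} at $x_k$, and let $\Omega_k:=\{x_N>h(x')\}$. Put
\[ \Psi(x):=(x',x_N-h(x')),\qquad \Phi:=O\,D\Psi(0)^{-1}\Psi, \]
where $O$ is an orthogonal matrix with $O\nu(x_k)=-e_N$. Then $\Phi$ is a diffeomorphism of $\R^N$ which maps $\Omega_k$ onto $\R^N_+$, and $D\Phi(x_k)=O$. The derivatives of $\Phi$ and $\Phi^{-1}$ of orders one to four are bounded uniformly in $k$. Let $\LL_k$ be the pull-back under $\Phi$ of the half-space operator of Theorem~\ref{flat}.

In both cases $\Omega_k\cap Q_k=\Omega\cap Q_k$. By Theorem~\ref{flat} and the chain rule, $\LL_k\colon X(\Omega_k)\to Y(\Omega_k)$ is an isomorphism with $\|\LL_k^{-1}\|\le C$.

Each component of $\LL$ or $\LL_k$ with values in $H_p^d$, $d\in\{0,1,2\}$, is a sum of terms $c(x)\lambda^a\partial^\alpha W_i$ with $2a+|\alpha|\le m_i-d$ and $\|c\|_{H^d_\infty}\le C$. The principal coefficients, those with $2a+|\alpha|=m_i-d$, are uniformly Lipschitz. For a boundary ball, the principal coefficients of $\LL$ and $\LL_k$ agree at $x_k$, because $D\Phi(x_k)$ is orthogonal and maps $\nu(x_k)$ to $-e_N$. So for every $k$ they differ by at most $C\delta$ on $Q_k$.

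\textbf{(ii) The error terms.} We claim that
\begin{equation}\label{error}
 \|(\LL\varphi_k-\varphi_k\LL_k)W\|+\|(\varphi_k\LL-\LL_k\varphi_k)W\|\le C\delta\,\|W\|_{X(\Omega\cap Q_k)} .
\end{equation}
The norms on the left are those of $L^p\times L^p\times\prod_jH_p^{d_j}$ over $\Omega\cap Q_k$, before passing to the quotient. By Leibniz' rule, we have to estimate the $L^p$-norms of terms
\[ c(x)\,(\partial^\gamma\varphi_k)\,\mu^{a'}\lambda^a\partial^\alpha W_i,\qquad |c|\le C,\quad |\gamma|\le s:=m_i-a'-2a-|\alpha| . \]
If $s\ge1$, such a term has norm at most $C\delta^{-s}\delta^{2s}\|W_i\|_{m_i,\lambda}\le C\delta\|W_i\|_{m_i,\lambda}$. The terms with $s=0$ combine so that $c$ is a difference of principal coefficients, and then $|c|\le C\delta$ on $Q_k$. This proves \eqref{error}.

\textbf{(iii) Patching.} Let $\LL_*:=\bigoplus_k\LL_k$, which is an isomorphism from the $\ell^p$-sum of the spaces $X(\Omega_k)$ onto the $\ell^p$-sum of the spaces $Y(\Omega_k)$. On both the $X$-spaces and the $Y$-spaces define
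\[ JW:=(\varphi_kW)_k,\qquad T(V_k)_k:=\sum_k\varphi_kV_k . \]
Multiplication by $\varphi_k$ preserves vanishing traces, so these maps are well defined on the quotients. We have $TJ=1$. Leibniz' rule, $\delta^{-1}\le\mu$ and the bounded overlap give $\|J\|+\|T\|\le C$. Summing the $p$-th powers of \eqref{error}, we get
\[ \|\LL T-T\LL_*\|+\|J\LL-\LL_*J\|\le C\delta . \]
The operator $R:=T\LL_*^{-1}J$ satisfies $\|R\|\le C$ and
\[ \LL R-1=(\LL T-T\LL_*)\LL_*^{-1}J,\qquad R\LL-1=T\LL_*^{-1}(J\LL-\LL_*J). \]
For small $\delta$, both right-hand sides have norm at most $\frac12$. Then $\LL$ is invertible, and $\|\LL^{-1}\|\le2\|R\|$.
\end{proof}

We can now prove the theorem of Denk and Shibata. Write $\Sigma_\vartheta:=\{z\in\C\setminus\{0\}:|\arg z|<\vartheta\}$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be a uniform $C^4$-domain, and let $1<p<\infty$. There are $\lambda_0>0$ and $\vartheta>\frac\pi2$ such that $A-\lambda_0$ is $\mathcal R$-sectorial with angle $\vartheta$. That is, $A$ is closed and densely defined, its resolvent set contains $\lambda_0$ and $\lambda_0+\Sigma_\vartheta$, and
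\[ \{z(z+\lambda_0-A)^{-1}:z\in\Sigma_\vartheta\} \]
is $\mathcal R$-bounded in $\E_p^{(0)}$. Consequently, $A$ generates an analytic $C_0$-semigroup in $\E_p^{(0)}$, and it has maximal $L^q$-$L^p$-regularity on every finite time interval for all $q\in(1,\infty)$.
\end{theorem}

\begin{proof}
\textbf{(i) The resolvent estimate.} Let $\lambda_0$ and $\lambda$ be as in Theorem~\ref{second}, and let $F=(f_0,f_1,f_2)\in\E_p^{(0)}$. As $\Omega$ is uniformly Lipschitz, there is a bounded linear extension operator $e\colon H_p^2(\Omega)\to H_p^2(\R^N)$ \cite[Chapter~VI, Theorem~5]{St}. By \eqref{khin}, its norm on $\C^n$-valued functions is bounded independently of $n$. Set
\[ w:=\big((\lambda-\Delta)^{-1}ef_0\big)\big|_\Omega . \]
Let up to two derivatives fall on $ef_0$, and apply Lemma~\ref{mikhlin} to the symbols $\mu^a\xi^\gamma/(\lambda+|\xi|^2)$ with $a+|\gamma|\le2$. This gives
\begin{equation}\label{lift}
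 \|\mu^a\partial^\alpha w\|_{L^p}\le C\|f_0\|_{H_p^2}\qquad(a\le2,\ a+|\alpha|\le4).
\end{equation}
Since $\lambda w-\Delta w=f_0$, the vectors $U\in\E_p^{(2)}$ which satisfy the first row of $(\lambda-A(D))U=F$ are exactly those of the form
\[ U=(w+u,\ \Delta w+\lambda u,\ \theta),\qquad(u,\theta)\in X(\Omega). \]
For such $U$, the other two rows and the boundary conditions are equivalent to
\begin{equation}\label{reduced}
 \LL(u,\theta)=\big(f_1-\lambda\Delta w-\Delta^2w,\ f_2+\Delta^2w,\ -B(w,0)\big)\quad\text{in }Y(\Omega).
\end{equation}
Because $d_j\le2$, the norm $\|B_j(w,0)\|_{d_j,\lambda}$ involves only the quantities in \eqref{lift}. So the right-hand side of \eqref{reduced} has norm at most $C\|F\|_{\E_p^{(0)}}$. By Theorem~\ref{second}, \eqref{reduced} has a unique solution, and $\|u\|_{4,\lambda}+\|\theta\|_{2,\lambda}\le C\|F\|_{\E_p^{(0)}}$. Using \eqref{lift} once more, we conclude that $\lambda-A$ is bijective and that
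\begin{equation}\label{res}
 \|\lambda(\lambda-A)^{-1}F\|_{\E_p^{(0)}}=\|(\lambda w+\lambda u,\ \lambda\Delta w+\lambda^2u,\ \lambda\theta)\|_{\E_p^{(0)}}\le C_0\|F\|_{\E_p^{(0)}} .
\end{equation}
In particular, $A$ is closed and $\lambda_0$ lies in its resolvent set.

\textbf{(ii) The angle.} Let $\vartheta:=\frac\pi2+\arctan\frac1{2C_0}$, and let $z$ be a diagonal matrix with diagonal entries in $\Sigma_\vartheta$. Entry by entry, put $\eta:=\max\{-\Re z,0\}$ and $\lambda:=\lambda_0+z+\eta$. Then \eqref{res} holds for this $\lambda$, and we have $\eta\le|\lambda|/(2C_0)$ and $|z|\le|\lambda|+\eta$. Hence $\|\eta(\lambda-A)^{-1}\|\le\frac12$, and
\[ z(z+\lambda_0-A)^{-1}=z(\lambda-A)^{-1}\big(1-\eta(\lambda-A)^{-1}\big)^{-1} \]
exists and has norm at most $2C_0+1$. By \eqref{khin}, this is the asserted $\mathcal R$-boundedness.

\textbf{(iii) Consequences.} The space $\E_p^{(0)}$ is isomorphic to a closed subspace of an $L^p$-space, so it is reflexive and UMD. In a reflexive space, the resolvent estimate \eqref{res} implies that $D(A)$ is dense \cite[Proposition~2.1.1]{Ha}. Thus $A-\lambda_0$ generates a bounded analytic $C_0$-semigroup. By \cite[Theorem~4.2]{We}, such a generator $A_0$ in a UMD space has maximal $L^q$-regularity on $(0,\infty)$ for all $q\in(1,\infty)$ if $\{z(z-A_0)^{-1}:z\in\Sigma_\vartheta\}$ is $\mathcal R$-bounded for some $\vartheta>\frac\pi2$. Multiplication by $e^{\lambda_0t}$ transfers both properties to $A$, the second one on finite intervals.
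\end{proof}

The following remark is not used above. It shows that our assumption on $\beta$ loses nothing.

\begin{remark}\label{sharp}
For real $\beta\notin(-3,1)$, the conclusion of Theorem~\ref{main} fails in $\R^N_+$.

Let $0\le\lambda\le1$ and $\tau^2=1-\lambda$. The matrix $M$ is real and independent of $\beta$. Choose a real basis of stable solutions of \eqref{ode} which is continuous in $\lambda$ and equals $(e^{-y},0)$, $(ye^{-y},0)$, $(0,e^{-y})$ at $\lambda=0$. Let $\ell(\beta,\lambda)$ be the determinant of its boundary values $bZ(0)$. Then
\[ \ell(\beta,0)=\det\begin{pmatrix}1-\beta&-2&1\\ \beta-1&-1-\beta&0\\0&0&1\end{pmatrix}=-(1-\beta)(3+\beta). \]
By Lemma~\ref{energy}, $\ell(0,\cdot)$ has no zero, so it is negative. At $\lambda=1$ we have $\tau=0$, and hence $\ell(\beta,1)=\ell(0,1)<0$. For $\beta\notin(-3,1)$, the function $\ell(\beta,\cdot)$ therefore has a zero in $[0,1)$. After scaling, we obtain a stable solution $(u,\theta)\ne0$ with $bZ(0)=0$ for $\tau=1$ and some $\lambda=c\ge0$.

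For $0\ne\psi\in C_c^\infty(\R^{N-1}\setminus\{0\})$, define $U_\psi\in D(A)$ by
\[ \hat U_\psi(\xi',y):=\psi(\xi')\big(u(\tau y),\ c\tau^2u(\tau y),\ \tau^2\theta(\tau y)\big),\qquad\tau=|\xi'|. \]
Then $AU_\psi=U_{c\tau^2\psi}$. If $c=0$, then $U_\psi\in\ker A$, while $\|U_\psi\|_{\E_p^{(2)}}/\|U_\psi\|_{\E_p^{(0)}}$ is unbounded under dilations of $\psi$. By the closed graph theorem, $A$ has empty resolvent set. If $c>0$, then $t\mapsto U_{\exp(c\tau^2t)\psi}$ solves $U_t=AU$. Pairing it with $U_\psi$ in $L^2$ shows that it grows at least like $e^{cs^2t}$ when $\psi$ is supported in $\{\tau\ge s\}$. As $s$ is arbitrary, $A$ does not generate a $C_0$-semigroup.
\end{remark}

\end{document}
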